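\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\title{On the conservation of IceCube's sterile neutrino signal in the presence of non-standard interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-standard interactions (NSI) have been invoked to hide an eV-scale sterile neutrino from IceCube. Esmaili and Nunokawa found numerically, for two sets of NSI parameters, that the resonance is only displaced in energy. We prove a conservation law that holds for NSI of any size and for any density profile. Let the NSI conserve muon number, and neglect the light mass splittings. Then either the $\nu_\mu$ or $\bar\nu_\mu$ survival probability drops to zero somewhere in the oscillogram, or on every trajectory
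\[
-\int_0^\infty dE\,\ln\big(P_{\mu\mu}\bar P_{\mu\mu}\big)=\pi\,\Delta m^2_{41}\,|U_{\mu4}|^2\,L .
\]
In the second case, with a Lorentzian cutoff at any energy, this integral is smallest for vacuum oscillations. We bound the effect of the light splittings, and prove a companion inequality for the full $3+1$ spectrum and an arbitrary Hermitian NSI matrix. As a consequence, at the proposed sterile parameters, any muon-number-conserving NSI that removes the signal above $500$~GeV must create a deep dip elsewhere.
\end{abstract}

\section{Introduction}\label{sec:intro}

Three active neutrinos account for nearly all oscillation data. Among the exceptions are the excesses of LSND~\cite{LSND} and MiniBooNE~\cite{MB}, which have long been read as hints of a sterile state with $\Delta m^2_{41}\sim1~{\rm eV}^2$. The minimal $3+1$ interpretation is now disfavored by MicroBooNE~\cite{uB}, and attention has moved to sterile neutrinos with additional interactions.

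Such models have to face the $\nu_\mu$ disappearance searches of MINOS+~\cite{MINOS} and IceCube~\cite{IC16,IC24}. The IceCube search is special because it relies on a matter resonance of TeV atmospheric anti-neutrinos in the Earth~\cite{NPZ,ES}. Its latest version covers $500$~GeV to $100$~TeV~\cite{IC24}, and a separate DeepCore search covers lower energies~\cite{DC24}. A signal produced by the matter potential is naturally exposed to new physics that changes the potential.

Liao and Marfatia~\cite{LM}, and later Liao, Marfatia and Whisnant~\cite{LMW}, proposed that large flavor-diagonal NSI relax the IceCube limit. Esmaili and Nunokawa~\cite{EN} examined the two best-fit points of~\cite{LMW}. They showed that the resonance moves into the interval $[56,500]$~GeV, which the fitted datasets did not cover, and estimated that including this interval restores the exclusion. They left aside the choice $\varepsilon_{ss}\simeq-1/2$, which moves the resonance upward. Denton, Farzan and Shoemaker~\cite{DFS} studied a gauge model in which only the sterile state feels the new potential. Recently Chatterjee and Palazzo~\cite{CP} showed that such a potential can generate irreducible three-level resonances. These works treat chosen points, or scans of a few parameters. They leave open whether some other potential can remove the signal.

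In this paper we answer this question at the level of oscillation probabilities, without a scan. For NSI that conserve muon number, the area under $-\ln P_{\mu\mu}$ does not depend on the potential, unless total disappearance occurs somewhere. The area also cannot escape to high energies, because vacuum oscillations minimize it at every cutoff (Theorem~\ref{th:mu}). A second inequality keeps all masses and all NSI parameters (Theorem~\ref{th:full}). Together they turn the two-point observation of~\cite{EN} into a statement about the whole parameter space.

The method is borrowed. Sum rules for the logarithm of a scattering amplitude go back to Bode and Fano~\cite{Fano}, and also appear as the trace identities of the Zakharov--Shabat problem~\cite{ZS}. The closest analogue of our identity is Rozanov's bound on radar absorbers~\cite{Rozanov}. The comparison with vacuum is in the spirit of the diamagnetic inequality~\cite{Simon}. Points of total conversion in the Earth were studied in~\cite{ChP,AMS}. The four-neutrino sum rules of~\cite{Zhang} are different, being algebraic relations at fixed energy. To our knowledge the results below are new.

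Section~\ref{sec:setup} gives the assumptions and three tools. Section~\ref{sec:prob} contains the theorems, their proofs and their application to the cases of~\cite{LMW,EN}. We conclude in section~\ref{sec:concl}.

\section{The $(3+1)+$NSI: one function for neutrinos and anti-neutrinos}\label{sec:setup}

In the basis $(\nu_e,\nu_\mu,\nu_\tau,\nu_s)$, the evolution equation is
\begin{equation}\label{eq:evol}
i\frac{d\psi}{dx}=\big[\,tM+V(x)\big]\psi ,\qquad t=\frac1{2E},
\end{equation}
where
\begin{equation}
M=U\,{\rm diag}(m_i^2-m_0^2)\,U^\dagger,\qquad
V=\sqrt2\,G_Fn_e\big[{\rm diag}(1,0,0,\kappa)+\varepsilon\big].
\end{equation}
Here $m_0$ is the lightest mass, $\kappa=n_n/2n_e\simeq1/2$, and $\varepsilon$ is the Hermitian NSI matrix. Let $\Delta=m_4^2-m_0^2$, and let $\delta<\Delta$ be the largest of the other eigenvalues of $M$. For normal ordering, $\Delta=\Delta m^2_{41}$ and $\delta=\Delta m^2_{31}\simeq2.5\times10^{-3}~{\rm eV}^2$. We write
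\begin{equation}
|\nu_4\rangle=s_\theta|\nu_\mu\rangle+c_\theta|w\rangle,\qquad s_\theta=\sin\theta=|U_{\mu4}|,\qquad c_\theta=\cos\theta,
\end{equation}
with $w$ a unit vector orthogonal to $\nu_\mu$. We assume $U_{\mu4}\neq0$ and $|U_{s4}|^2>1/2$, so that $0<\theta<\pi/4$. The mixing angles and phases are otherwise free. A superscript $0$ on a probability denotes the limit $\delta=0$, in which $M=\Delta|\nu_4\rangle\langle\nu_4|$.

The potential is independent of energy, and may be any function of the radius with bounded variation. The PREM profile~\cite{PREM} is one example. As in~\cite{EN}, the evolution does not include absorption. Trajectories are chords of length $\ell=-2R_\oplus\cos\theta_z$. The \emph{oscillogram up to $L$} means all energies, both neutrinos and anti-neutrinos, and all chords with $0\le\ell\le L$.

We say that $V$ \emph{conserves muon number} if $\varepsilon_{e\mu}=\varepsilon_{\mu\tau}=\varepsilon_{\mu s}=0$. In that case we subtract $V_{\mu\mu}$ times the identity, so that $V|\nu_\mu\rangle=0$. The other seven entries of $\varepsilon$ remain arbitrary. This class contains every flavor-diagonal potential, including those of~\cite{LMW,EN,DFS,CP}. For diagonal NSI and $\theta_{14}=\theta_{34}=0$, the $\mu$--$s$ potential difference is $r$ times its standard value, where $r=1+2\varepsilon_{ss}-2\varepsilon_{\mu\mu}$ for $\kappa=1/2$. The resonance energy then scales as $1/|r|$.

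The evolution matrix $S(t)$ is entire in $t$ and jointly continuous in $(t,\ell)$. For anti-neutrinos $M\to M^*$ and $V\to-V^*$, so $\bar S(t)=S(-t)^*$. Thus the probability $P_{\alpha\beta}=|S_{\beta\alpha}|^2$ at negative $t$ is the anti-neutrino probability $\bar P_{\alpha\beta}$. For a function $F$ of the probabilities and a cutoff $E_c$, define
\begin{equation}
I[F]=\int_0^\infty dE\;\frac{F(E)+\bar F(E)}{1+E^2/E_c^2},\qquad y=\frac1{2E_c},\qquad k=\frac{\Delta L}{2E_c}.
\end{equation}

Our first tool is the Poisson inequality~\cite{Garnett}. Let $f$ be an entire function bounded in the half-plane $\pm{\rm Im}\,t\ge0$. Then $\ln|f(\pm iy)|$ is at most the average of $\ln|f(t)|$ over real $t$ with weight $y/[\pi(t^2+y^2)]$. The same holds if $f$ is only analytic in the half-plane, bounded, and continuous up to the axis. Changing variables from $t$ to $E$ gives
\begin{equation}\label{eq:poisson}
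I\big[\ln|f|^2\big]\ \ge\ 2\pi E_c\ln|f(\pm iy)| .
\end{equation}
Equality holds if $|f|$ is bounded away from zero in the half-plane.

The second tool describes low energies, including complex ones.

\begin{lemma}
Let $K\ge0$ be a constant matrix, $\Pi$ the projector on its kernel, and $Q=1-\Pi$. Let $iG'=(\tau K+V)G$, with $G(0)=1$ and ${\rm Im}\,\tau\le0$. Then $\|G\|\le1$ and $G=G_d+O(1/|\tau|)$, uniformly over chords, where $G_d$ is the solution with $V$ replaced by $\Pi V\Pi+QVQ$.
\end{lemma}

\begin{proof}
A solution obeys $(\|\psi\|^2)'=2\,{\rm Im}\,\tau\,\langle\psi|K|\psi\rangle\le0$, so $\|G\|\le1$. Take a unit vector $\psi(0)$ in the kernel, and put $h=K^{-1}QV\Pi\psi$, with $K$ inverted on the range of $Q$. Since $(\Pi\psi)'=-i\Pi V\psi$ is bounded, $h$ has bounded variation, uniformly in $\tau$ and $\ell$. Let $R(x,x')$ be the propagator of $\tau K+QVQ$, which is also a contraction. Then
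\[
Q\psi(x)=-i\int_0^xR(x,x')K\,h(x')\,dx',\qquad RK=\tau^{-1}\big(-i\partial_{x'}R-R\,QVQ\big).
\]
An integration by parts gives $QG\Pi=O(1/|\tau|)$. The transpose $G^T$ is the evolution matrix for $K^T$ and $V^T$ along the reversed path, so also $\Pi GQ=O(1/|\tau|)$. The diagonal blocks obey the equations of $G_d$, with sources given by $V$ times these off-diagonal blocks. They therefore differ from $G_d$ by $O(1/|\tau|)$.
\end{proof}

The third tool is the geometric speed limit~\cite{AA}, for real $t$. The angle $\arccos|\langle\phi|\psi\rangle|$ is a distance between rays. Let $\psi$ evolve with a Hamiltonian $H$, and let $\phi(x)$ be any unit vector. In the interaction picture $\psi$ is at rest, so their distance changes by at most the length of the path of $\phi$,
\begin{equation}\label{eq:speed}
\int dx\,\big\|(1-|\phi\rangle\langle\phi|)(i\phi'-H\phi)\big\| ,
\end{equation}
plus the angles of any jumps of $\phi$. In particular, states evolving with $H$ and $H+H_1$ separate at a rate of at most half the spectral width of $H_1$. With $\alpha=\arccos\sqrt{P_{\mu\mu}}$, this gives
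\begin{equation}\label{eq:transfer}
|\alpha-\alpha^0|\le\frac{\delta\,\ell}{4E}
\end{equation}
for every potential. This controls the limit $\delta=0$.

\section{Energy-integrated probabilities in the $(3+1)+$NSI scenario}\label{sec:prob}

We begin with the channel that IceCube measures. On the chord of length $L$, define the area
\begin{equation}
{\cal A}(E_c)=I\big[-\ln P^0_{\mu\mu}\big].
\end{equation}
For a shallow signal this is the missing fraction of $\nu_\mu$ plus that of $\bar\nu_\mu$, integrated over energy.

\begin{theorem}\label{th:mu}
Let $V$ conserve muon number. Then at least one of the following holds.
\begin{itemize}
\item[(i)] The infimum of $P^0_{\mu\mu}$ over the oscillogram up to $L$ is zero.
\item[(ii)] The total area is independent of the potential,
\begin{equation}\label{eq:sum}
{\cal A}(\infty)=\pi\,\Delta\,|U_{\mu4}|^2L ,
\end{equation}
and for every $E_c>0$ the area is at least its vacuum value,
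\begin{equation}\label{eq:vac}
{\cal A}(E_c)\ \ge\ {\cal A}_{\rm vac}(E_c)=-2\pi E_c\ln\big(c_\theta^2+s_\theta^2e^{-k}\big).
\end{equation}
\end{itemize}
Equality holds in \eqref{eq:vac} when $V|w\rangle=0$. In both cases ${\cal A}(\infty)\le\pi\Delta|U_{\mu4}|^2L$.
\end{theorem}

\begin{proof}
Set $\delta=0$ and $A_\ell(t)=S_{\mu\mu}(t)$. By the Lemma, $|A_\ell|\le1$ for ${\rm Im}\,t\le0$. Since $V|\nu_\mu\rangle=0$, first-order perturbation theory in $t$ gives
\begin{equation}
A_L(t)=1-it\,\Delta s_\theta^2L+O(t^2),
\end{equation}
in which the potential does not appear. By \eqref{eq:poisson},
\begin{equation}\label{eq:area}
{\cal A}(E_c)\le-2\pi E_c\ln|A_L(-iy)| .
\end{equation}
As $E_c\to\infty$, the right side tends to $\pi\Delta s_\theta^2L$, and the left side increases to ${\cal A}(\infty)$. This proves the last assertion.

\emph{Absence of zeros.} Suppose that (i) fails. The Lemma with $K=M$ and $\tau=t$ gives, in the closed lower half-plane,
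\begin{equation}
A_\ell(t)=c_\theta^2\,a_\ell+s_\theta^2\,e^{-i(t\Delta\ell+\varphi_\ell)}+O(1/|t|).
\end{equation}
Here $\varphi_\ell$ is real, and $a_\ell$ is a matrix element of the evolution within the light subspace. Neither depends on $t$. The function $a_\ell$ is continuous in $\ell$, with $a_0=1$.

If $c_\theta^2|a_\ell|=s_\theta^2$ for some $\ell\le L$, then $A_\ell$ would tend to zero along a sequence of real $t$, and (i) would hold. Since $c_\theta^2>s_\theta^2$, it follows that $c_\theta^2|a_\ell|-s_\theta^2$ has a positive minimum on $[0,L]$. Hence there is a $T$ such that $|A_\ell|$ is bounded away from zero for $|t|\ge T$, ${\rm Im}\,t\le0$ and all $\ell\le L$.

Now no $A_\ell$ vanishes on the boundary of the lower half-disc of radius $T$. By the argument principle, the number of zeros inside does not depend on $\ell$. At $\ell=0$ we have $A_0\equiv1$, so this number is zero. Thus $|A_L|$ is bounded away from zero in the half-plane, and \eqref{eq:area} is an equality. Its limit is \eqref{eq:sum}.

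\emph{Comparison with vacuum.} It remains to show that
\begin{equation}\label{eq:dia}
|A_L(-iy)|\le c_\theta^2+s_\theta^2e^{-\gamma L},\qquad\gamma=y\Delta .
\end{equation}
At $t=-iy$ the evolution equation is $\psi'=-(\gamma|\nu_4\rangle\langle\nu_4|+iV)\psi$, with $\psi(0)=\nu_\mu$. Let $m=|\psi_\mu|$, and let $N$ be the norm of the part of $\psi$ orthogonal to $\nu_\mu$. Where $m>0$, write $\langle w|\psi\rangle=-b\,\psi_\mu/m$, so that $|b|\le N$, and put $B=s_\theta m-c_\theta{\rm Re}\,b$. The potential changes neither $m$ nor $N$, and we find
\begin{equation}
m'=-\gamma s_\theta B,\qquad
(N^2)'=2\gamma c_\theta\big(s_\theta m\,{\rm Re}\,b-c_\theta|b|^2\big)\le2\gamma c_\theta B\,{\rm Re}\,b .
\end{equation}
Initially $c_\theta N<s_\theta m$. While this lasts, $B\ge s_\theta m-c_\theta N>0$ and $(N^2)'\le2\gamma c_\theta BN$. Therefore
\begin{equation}\label{eq:N}
N\le\gamma c_\theta\int_0^xB\,dx'=\frac{c_\theta}{s_\theta}(1-m),\qquad
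m'\le-\gamma s_\theta(s_\theta m-c_\theta N)\le-\gamma(m-c_\theta^2).
\end{equation}
If $c_\theta N<s_\theta m$ along the whole chord, integrating the last inequality gives \eqref{eq:dia}.

Otherwise, let $x_0$ be the first point where $c_\theta N=s_\theta m$. There \eqref{eq:N} gives $m\le c_\theta^2$, and so $\|\psi\|=m/c_\theta\le c_\theta$. The norm never increases. At a later point with $m>c_\theta^2$ we would thus have $N^2<c_\theta^2s_\theta^2$, hence $c_\theta N<s_\theta m$ and $m'<0$. So $m$ cannot rise above $c_\theta^2$ again, and \eqref{eq:dia} holds in this case too.

Finally, if $V|w\rangle=0$ then $A_L=c_\theta^2+s_\theta^2e^{-it\Delta L}$. This is the vacuum amplitude, and it saturates \eqref{eq:dia}.
\end{proof}

The area \eqref{eq:sum} is independent of the NSI and of the density profile. At fixed $|U_{\mu4}|$ it is also independent of the other angles and of the CP phases. Matter can move the dip, split it, or transfer it between $\nu_\mu$ and $\bar\nu_\mu$, but it cannot add area. This applies in particular to the three-level resonances of~\cite{CP}.

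Eq.~\eqref{eq:vac} settles, for the $\nu_\mu$ channel, the case left aside in~\cite{EN}. For $\theta_{14}=\theta_{34}=0$, the choice $\varepsilon_{ss}-\varepsilon_{\mu\mu}=-\kappa$ gives $V|w\rangle=0$. It is therefore a global minimum of the area at every cutoff. No tuning within this class does better without producing total disappearance. Read in the other direction, case (ii) gives a limit that contains no NSI parameter,
\begin{equation}
|U_{\mu4}|^2\le\frac{{\cal A}(E_c)}{2\pi E_c\,(1-e^{-k})}.
\end{equation}

Case (i) can often be excluded in advance. Taking $\phi=c_\theta\nu_\mu-s_\theta w$ in \eqref{eq:speed} gives
\begin{equation}
\alpha^0\le2\theta+s_\theta\int dx\,\|Vw\| .
\end{equation}
If the right side is below $\pi/2$ on the chords $\ell\le L$, then (ii) holds unconditionally. For diagonal NSI, $\theta_{14}=\theta_{34}=0$ and $Y_e=0.5$, the integral is below $10.7\,|r|$ even along the diameter. This covers, for example, the whole Earth when $|r|\le1$ and $\sin^22\theta_{24}\le0.06$.

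However, case (i) cannot be dropped. For two flavors in a constant potential difference $v$, the usual formula gives ${\cal A}(\infty)\le\pi\Delta\sin2\theta/|v|$, which contradicts \eqref{eq:sum} at large $|v|$. A zero of the probability is not a narrow feature. By \eqref{eq:speed}, if it lies at $(E_*,\ell)$, then $P^0_{\mu\mu}\le1/2$ whenever $|1/E-1/E_*|\le\pi/(\Delta\ell)$.

We next remove both the limit $\delta=0$ and the restriction on the NSI. The price is that the statement involves the conversion into $\nu_s$, for which $P_{\mu s}\le1-P_{\mu\mu}$. Let $\mu_V(x)$ be the solution of \eqref{eq:evol} at $t=0$ that starts as $\nu_\mu$, and define
\begin{equation}
\overline{m^2}=\frac1L\int_0^Ldx\,\langle\mu_V|M|\mu_V\rangle .
\end{equation}
If $V$ conserves muon number, then $\overline{m^2}=M_{\mu\mu}\ge\Delta|U_{\mu4}|^2$.

\begin{theorem}\label{th:full}
For any Hermitian $V$ and the full mass spectrum, at least one of the following holds.
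\begin{itemize}
\item[(i)] $P_{ss}$ vanishes at a point of the oscillogram up to $L$, with $E=\infty$ included. That is, some active state converts completely into $\nu_s$.
\item[(ii)] For every $E_c>0$,
\begin{equation}\label{eq:full}
I\left[\ln\Big(1+\frac{P_{\mu s}}{P_{ss}}\Big)\right]\ \ge\ \pi E_c\ln\left[1+\frac{\overline{m^2}\,L}{E_c\,(1+4k+k^2)}\right]-\pi\delta L .
\end{equation}
The right side tends to $\pi L(\overline{m^2}-\delta)$ as $E_c\to\infty$. If moreover $\varepsilon_{es}=\varepsilon_{\mu s}=\varepsilon_{\tau s}=0$, then
\begin{equation}\label{eq:ss}
-\int_0^\infty dE\,\ln\big(P_{ss}\bar P_{ss}\big)=\pi L\sum_{i=1}^3|U_{si}|^2\Delta m^2_{4i}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that (i) fails. We now work in the half-plane ${\rm Im}\,t\ge0$. Apply the Lemma to $G=e^{it\Delta x}S$, with $K=\Delta-M$ and $\tau=-t$. The kernel of $K$ is spanned by $\nu_4$, so
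\[
1\ge|G_{ss}|\ge2|U_{s4}|^2-1-O(1/|t|).
\]
As in the previous proof, the argument principle shows that $|G_{ss}|$ is bounded away from zero in the whole half-plane. If $\nu_s$ is an eigenvector of $V$, then $|G_{ss}(iy)|=1-yL(\Delta-M_{ss})+O(y^2)$. The equality case of \eqref{eq:poisson} then gives \eqref{eq:ss}.

For \eqref{eq:full}, consider the vector
\begin{equation}
f(t)=e^{it\delta L}\,S(t)\big(|\nu_\mu\rangle+a(t)|\nu_s\rangle\big),\qquad a=-S_{s\mu}/S_{ss}.
\end{equation}
For real $t$, unitarity gives $\|f\|^2=1+P_{\mu s}/P_{ss}$. The components of $f$ are
\begin{equation}
f_\beta=e^{it(\Delta+\delta)L}\,\big(S_{\beta\mu}S_{ss}-S_{\beta s}S_{s\mu}\big)\big/G_{ss}.
\end{equation}
The minor in brackets is a matrix element of the evolution on antisymmetric two-particle states. On these states the mass matrix is at most $\Delta+\delta$, so the numerator has modulus at most one. Hence $f$ is bounded and analytic in the half-plane. Applying \eqref{eq:poisson} to its component along $f(iy)$, we obtain
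\begin{equation}\label{eq:step}
I\big[\ln\|f\|^2\big]\ge\pi E_c\ln\|f(iy)\|^2 .
\end{equation}

At $t=iy$, let $\psi'=(yM-iV)\psi$ with $\psi(0)=\nu_\mu+a\nu_s$, and put $q(x)=\|M^{1/2}\psi(x)\|$. Let $\|q\|_2$ be its $L^2$ norm on $[0,L]$. Since $(\|\psi\|^2)'=2yq^2$,
\begin{equation}\label{eq:X}
\|f(iy)\|^2=e^{-2y\delta L}(1+X),\qquad X=|a|^2+2y\|q\|_2^2 .
\end{equation}
With $S_V$ the unitary evolution at $t=0$, we also have
\[
\psi(x)=\mu_V(x)+a\,S_V(x,0)\nu_s+y\int_0^xS_V(x,x')M\psi(x')\,dx' .
\]
Using $\|M\|=\Delta$, this gives
\[
\|M^{1/2}\mu_V(x)\|\le q(x)+\sqrt\Delta\,|a|+y\Delta\int_0^xq\,dx' .
\]
Take the $L^2$ norm, recall that $k=y\Delta L$, and apply the Cauchy--Schwarz inequality:
\begin{equation}
\overline{m^2}L\le\Big[(1+k)\|q\|_2+\sqrt{\Delta L}\,|a|\Big]^2\le\frac{(1+k)^2+2k}{2y}\,X .
\end{equation}
Inserting this into \eqref{eq:X} and \eqref{eq:step} proves \eqref{eq:full}.
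\end{proof}

The limit $E_c\to\infty$ of \eqref{eq:full} is sharp. For $\delta=0$ and a two-flavor $\mu$--$s$ system with diagonal potential, it is the equality \eqref{eq:sum}.

NSI that violate muon number enter the right side of \eqref{eq:full} only through $\overline{m^2}$, and they cannot reduce it without leaving a signal. Suppose that $V=\rho(x)W$, with $\rho\ge0$ and $W$ constant. Then $\mu_V(x)$ is the final state, at $E=\infty$, of a shorter chord with the same column depth. If $P_{\mu\mu}(E=\infty)\ge\cos^2\beta$ on all chords $\ell\le L$, with $0\le\beta\le\pi/2$, it follows that
\begin{equation}
\overline{m^2}\ge\Delta\,\big[\max(0,\,s_\theta\cos\beta-u\sin\beta)\big]^2 .
\end{equation}
Here $u=c_\theta$ in general, and $u^2=|U_{e4}|^2+|U_{\tau4}|^2$ if $\varepsilon$ has no active--sterile entries. Reducing $\overline{m^2}$ therefore requires a plateau of $\nu_\mu$ disappearance that extends to the highest energies.

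Let us now return to the proposal of hiding the signal below a threshold $E_1$. What remains above threshold, with all masses kept, is measured by
\begin{equation}
{\cal D}=\int_{E_1}^\infty dE\;\frac{2-P_{\mu\mu}-\bar P_{\mu\mu}}{1+E^2/E_c^2}
\end{equation}
on the chord $L$. A fixed area can fit below $E_1$ only if the dip is deep.

\begin{corollary}
Let $V$ conserve muon number, and let $0<p<1$. If
\begin{equation}\label{eq:trade}
\left(\sqrt{\cal D}+\frac{\delta L}{\sqrt{8E_1}}\right)^2<(1-p)\left[\frac{{\cal A}_{\rm vac}(E_c)}{\ln(1/p)}-2E_1\right],
\end{equation}
then $P^0_{\mu\mu}<p$ at some point $(E_*,\ell)$ of the oscillogram up to $L$.

Suppose in addition that $V=\rho(x)W$, and put $v=\langle w|V|w\rangle$. On all chords $\ell\le L$, let $\hat v>0$ bound half the total variation of $v$, including the jumps at the two ends, and let $\Sigma$ bound $\int dx\,\|(V-v)w\|$. Then
\begin{equation}\label{eq:loc}
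E_*\ge\frac{\Delta}{2\hat v}\left[\cos2\theta-\sin2\theta\,\cot\frac{2\arccos\sqrt p}{2+\Sigma}\right].
\end{equation}
\end{corollary}

\begin{proof}
Suppose that $P^0_{\mu\mu}\ge p$ throughout, so that case (ii) of Theorem~\ref{th:mu} holds. By concavity,
\[
1-P^0_{\mu\mu}\ge\frac{1-p}{\ln(1/p)}\,\ln\frac1{P^0_{\mu\mu}} .
\]
Energies below $E_1$ contribute at most $2(1-p)E_1$ to $I[1-P^0_{\mu\mu}]$. So ${\cal D}^0$, the value of $\cal D$ for $\delta=0$, is at least the right side of \eqref{eq:trade}. By \eqref{eq:transfer}, $|\sin\alpha-\sin\alpha^0|\le\delta L/4E$. The triangle inequality then gives $\sqrt{{\cal D}^0}\le\sqrt{\cal D}+\delta L/\sqrt{8E_1}$, contradicting \eqref{eq:trade}.

For \eqref{eq:loc} we may assume $2E_*\hat v<\Delta\cos2\theta$, since otherwise there is nothing to prove. In \eqref{eq:speed} take $\phi=\cos\theta_m\,\nu_\mu-\sin\theta_m\,w$, where
\[
\cot2\theta_m=\frac{\cos2\theta\pm2E_*v/\Delta}{\sin2\theta}.
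\]
This is the instantaneous eigenvector of the Hamiltonian restricted to the span of $\nu_\mu$ and $w$. Let $\hat\theta$ be the value of $\theta_m$ in the resonant channel at $|v|=\hat v$.

In that channel $\theta_m$ is increasing and convex in $|v|$, and in the other channel its slope has smaller modulus. Moreover, $|v|$ crosses each level below its maximum at least twice. Hence $\theta_m\le\hat\theta$, and the total variation of $\theta_m$ is at most $2(\hat\theta-\theta)$. The two endpoints add $2\theta$ to the angle, and the coupling out of the span adds at most $\Sigma\hat\theta$. Thus $\arccos\sqrt p<\alpha^0\le(2+\Sigma)\hat\theta$, which rearranges to \eqref{eq:loc}.
\end{proof}

To quantify these results we take the sterile parameters of cases (a) and (b) of~\cite{LMW}, which are the ones examined in~\cite{EN}, but we leave the NSI free. We identify $|U_{\mu4}|^2$ with their $\sin^2\theta_{24}$. We use $\cos\theta_z=-0.8$, for which $L\times1~{\rm eV}^2=51.7$~TeV, together with $E_1=500$~GeV and $E_c=10$~TeV. For comparison, standard $3\nu$ oscillations give ${\cal D}\le(\delta L)^2/8E_1\simeq0.004$~TeV. Table~\ref{tab:cases} lists the results, all of which are direct evaluations of the formulas above.

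\begin{table}[ht]
\centering
\caption{Consequences of Theorem~\ref{th:mu} and its Corollary. The middle block holds for all NSI that conserve muon number, and for any $\theta_{14}$ and $\theta_{34}$. The last block locates the dip forced by ${\cal D}\le0.1$~TeV. It assumes diagonal NSI with $|r|\le15$, $\theta_{14}=\theta_{34}=0$, and the PREM profile with $Y_e=0.5$.}\label{tab:cases}
\medskip
\begin{tabular}{l|c|c}\hline\hline
 & case (a) & case (b)\\ \hline
$|U_{\mu4}|^2$ & $0.063$ & $0.032$\\
$\Delta m^2_{41}$ & $0.32~{\rm eV}^2$ & $0.63~{\rm eV}^2$\\ \hline
total area, eq.~\eqref{eq:sum} & $3.27$~TeV & $3.27$~TeV\\
${\cal A}_{\rm vac}(10~{\rm TeV})$ & $2.27$~TeV & $1.64$~TeV\\
${\cal D}$, if $P^0_{\mu\mu}\ge1/2$ everywhere & $>1.0$~TeV & $>0.57$~TeV\\
$P^0_{\mu\mu}$ at the dip, if ${\cal D}\le0.1$~TeV & $<0.15$ & $<0.26$\\ \hline
energy $E_*$ of the dip & $>68$~GeV & $>145$~GeV\\
$P_{\mu\mu}$ there, all masses kept & $<0.59$ & $<0.48$\\
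$3\nu$ prediction there & $>0.79$ & $>0.95$\\ \hline\hline
\end{tabular}
\end{table}

In both cases, if $P^0_{\mu\mu}$ never falls below one half, the disappearance above $500$~GeV is more than a hundred times the $3\nu$ value. Reducing it to $0.1$~TeV forces a dip deeper than $85\%$ in case (a) and $74\%$ in case (b), in the limit $\delta=0$.

For the last block of the table, $\Sigma=0$. Half the total variation of the PREM density on these chords is below $5.5~{\rm g/cm^3}$, so we can take $\hat v=1.574\times10^{-12}$~eV. The last two rows follow from \eqref{eq:transfer}. The range $|r|\le15$ contains both scans of~\cite{LMW}, where the $\nu_e$ component is also neglected. Thus at these sterile parameters, \emph{every} point of the scans that suppresses the signal to this level has a deep dip above $56$~GeV. In~\cite{EN} such a dip was found at the two best-fit points.

Theorem~\ref{th:full} gives a similar conclusion with no limit on the size of the NSI and no approximation for the masses. Let $V$ conserve muon number, and suppose that $P_{ss}\ge1/2$ throughout the oscillogram. In both cases $\pi L(\overline{m^2}-\delta)>2.86$~TeV. Since $\ln(1+P_{\mu s}/P_{ss})\le2P_{\mu s}$, we get
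\[
\int_0^\infty dE\,\big(P_{\mu s}+\bar P_{\mu s}\big)>1.43~{\rm TeV}.
\]
At most $0.5$~TeV of this lies below $500$~GeV, because $P_{\mu s}\le1-P_{ss}\le1/2$. Eq.~\eqref{eq:speed} with $\phi=\nu_\mu$ gives $P_{\mu s}\le(\Delta^2s_\theta^2+\delta^2)L^2/4E^2$, so at most $0.17$~TeV lies above $100$~TeV. Therefore
\begin{equation}
\int_{500~{\rm GeV}}^{100~{\rm TeV}}dE\,\big(P_{\mu s}+\bar P_{\mu s}\big)>0.76~{\rm TeV},
\end{equation}
unless some active state converts into $\nu_s$ with probability above one half somewhere in the oscillogram.

The scope of these results should be stated plainly. They concern probabilities as functions of the true neutrino energy, and we have not derived a new confidence region. An area is not a $\chi^2$. The significance also depends on the flux, the resolution, the $\nu/\bar\nu$ ratio and the systematic errors. For instance, at the minimum in \eqref{eq:vac} the disappearance never exceeds $\sin^22\theta$, and the experimental limit may well be weaker than with the standard resonance. For NSI far beyond $|r|=15$, the forced dip may lie at low energy and near the horizon. Absorption in the Earth, which matters at tens of TeV, and charged-current NSI are outside eq.~\eqref{eq:evol}.

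\section{Conclusions}\label{sec:concl}

Whether NSI can hide a sterile neutrino from IceCube has so far been examined for chosen potentials. We have shown that the displacement of the resonance found in~\cite{EN} reflects a conservation law. For any potential that conserves muon number, and for negligible light splittings, the $\nu_\mu+\bar\nu_\mu$ area under $-\ln P_{\mu\mu}$ equals $\pi\Delta m^2_{41}|U_{\mu4}|^2L$, unless total disappearance occurs on that trajectory or a shorter one. Under the same condition, vacuum oscillations give the smallest area at every cutoff. The light splittings are controlled by an explicit error term, and a companion inequality covers the full spectrum and every Hermitian NSI matrix.

Such NSI therefore cannot remove the signal. They can only redistribute it, or produce total disappearance. This suggests two measurements that do not require choosing an NSI model: the energy-integrated $\nu_\mu$ deficit, and the minimum of the survival probability over the oscillogram. Both call for atmospheric neutrino samples without gaps in energy.

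\begin{thebibliography}{99}
\bibitem{LSND} LSND collaboration, Phys. Rev. D {\bf 64} (2001) 112007 [hep-ex/0104049].
\bibitem{MB} MiniBooNE collaboration, Phys. Rev. Lett. {\bf 121} (2018) 221801 [arXiv:1805.12028].
\bibitem{uB} MicroBooNE collaboration, \emph{Search for light sterile neutrinos with two neutrino beams at MicroBooNE}, Nature {\bf 648} (2025) 64.
\bibitem{MINOS} MINOS+ collaboration, Phys. Rev. Lett. {\bf 122} (2019) 091803 [arXiv:1710.06488].
\bibitem{IC16} IceCube collaboration, Phys. Rev. Lett. {\bf 117} (2016) 071801 [arXiv:1605.01990].
\bibitem{IC24} IceCube collaboration, Phys. Rev. Lett. {\bf 133} (2024) 201804 [arXiv:2405.08070].
\bibitem{NPZ} H. Nunokawa, O. L. G. Peres and R. Zukanovich Funchal, Phys. Lett. B {\bf 562} (2003) 279 [hep-ph/0302039].
\bibitem{ES} A. Esmaili and A. Yu. Smirnov, JHEP {\bf 12} (2013) 014 [arXiv:1307.6824].
\bibitem{DC24} IceCube collaboration, Phys. Rev. D {\bf 110} (2024) 072007 [arXiv:2407.01314].
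\bibitem{LM} J. Liao and D. Marfatia, Phys. Rev. Lett. {\bf 117} (2016) 071802 [arXiv:1602.08766].
\bibitem{LMW} J. Liao, D. Marfatia and K. Whisnant, \emph{MiniBooNE, MINOS+ and IceCube data imply a baroque neutrino sector}, arXiv:1810.01000.
\bibitem{EN} A. Esmaili and H. Nunokawa, \emph{On the robustness of IceCube's bound on sterile neutrinos in the presence of non-standard interactions}, arXiv:1810.11940.
\bibitem{DFS} P. B. Denton, Y. Farzan and I. M. Shoemaker, \emph{Activating the 4th neutrino of the 3+1 scheme}, arXiv:1811.01310.
\bibitem{CP} S. S. Chatterjee and A. Palazzo, \emph{Matter flavor conversion mediated by pseudo-sterile states as the possible origin of neutrino oscillation anomalies}, arXiv:2605.15146.
\bibitem{Fano} H. W. Bode, \emph{Network Analysis and Feedback Amplifier Design}, Van Nostrand (1945); R. M. Fano, J. Franklin Inst. {\bf 249} (1950) 57.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34} (1972) 62.
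\bibitem{Rozanov} K. N. Rozanov, \emph{Ultimate thickness to bandwidth ratio of radar absorbers}, IEEE Trans. Antennas Propag. {\bf 48} (2000) 1230.
\bibitem{Simon} B. Simon, Phys. Rev. Lett. {\bf 36} (1976) 1083.
\bibitem{ChP} M. V. Chizhov and S. T. Petcov, Phys. Rev. Lett. {\bf 83} (1999) 1096.
\bibitem{AMS} E. Kh. Akhmedov, M. Maltoni and A. Yu. Smirnov, JHEP {\bf 05} (2007) 077 [hep-ph/0612285].
\bibitem{Zhang} H. Zhang, \emph{Sum rules of four-neutrino mixing in matter}, hep-ph/0606040.
\bibitem{PREM} A. M. Dziewonski and D. L. Anderson, Phys. Earth Planet. Inter. {\bf 25} (1981) 297.
\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press (1981), chapter II.
\bibitem{AA} L. Mandelstam and I. Tamm, J. Phys. (USSR) {\bf 9} (1945) 249; J. Anandan and Y. Aharonov, Phys. Rev. Lett. {\bf 65} (1990) 1697.
\end{thebibliography}

\end{document}
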